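# Non-Unitary Lepton Mixing and Leptogenesis at Zeroth Order in the Non-Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phases of a non-unitary lepton mixing matrix $N=(1+\eta)U_0$ have been proposed to drive leptogenesis through a decay asymmetry of first order in $\eta$. We show that there is a much larger effect, of zeroth order. A heavy lepton of mass $M$ that generates $\eta$ also selects the lepton flavor basis of the early Universe. For $|{\rm Tr}\,\eta|\gg m_\tau^2/2M^2$ the baryon asymmetry then depends on the phases and ratios of the $\eta_{\alpha\beta}$, but not on their size. In the two-flavor density matrix equations we determine its sign for every decoherence rate, and its value with an explicit error bound. With a CP conserving see-saw sector and $|\eta_{\mu\tau}|=10^{-4}$, the observed asymmetry is obtained at $M_1\simeq10^{10}$ GeV. For the same $\eta$ the first-order effect provably needs about $2\times10^{12}$ GeV or more. The example predicts observable $\tau\to3\mu$ and fixes the sign of CP violation in $\nu_\mu\to\nu_\tau$ oscillations.

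## 1 Introduction

The see-saw mechanism explains small neutrino masses with heavy Majorana neutrinos $N_i$, whose decays can also produce the baryon asymmetry of the Universe [1]. Whether the CP violation responsible for this can be seen in the laboratory is an old question. In unflavored leptogenesis the answer is negative, because a unitary mixing matrix cancels in the decay asymmetry [2].

Rodejohann [3] observed that this cancellation fails if the Casas–Ibarra formula [4] is written with a non-unitary matrix $N=(1+\eta)U_0$. For a real orthogonal matrix $R$ he found a decay asymmetry linear in $\eta$. His example succeeds for $|\eta_{\mu\tau}|\gtrsim10^{-4}$ at $M_1=2.5\times10^{12}$ GeV. It assumes that the origin of $\eta$ plays no other role in leptogenesis.

Antusch, Blanchet, Blennow and Fernandez-Martinez [5] noted that in the see-saw it is $U_0$, not $N$, that diagonalizes the neutrino mass operator. They constructed non-unitarity driven leptogenesis with a pseudo-Dirac pair heavier than $N_1$. It works down to $M_1\sim10^8$ GeV, but only for $\eta\lesssim10^{-16}$, far from any observable signal. Xing and Zhang [6] obtained a term analogous to that of Ref. [3] from renormalization group running, which requires $M_1\gtrsim3\times10^{13}$ GeV. Observable mixing is compatible with low-scale leptogenesis from nearly degenerate heavy neutrinos (see e.g. [7]). Here we keep the hierarchical, high-scale setting of Ref. [3].

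Our starting point is that a heavy lepton giving an observable $\eta$ has a Yukawa coupling much larger than that of the tau. It is well known that a fast Yukawa interaction resolves lepton flavors [8, 9], and that the phases of $U_0$ can then drive leptogenesis for real $R$ [10]. We use these ideas in a situation where $U_0$ is real and the standard flavored asymmetry vanishes. Vector-like leptons have been used before to transmit CP violation to $U_0$ [11]. The effect described below, in which the non-unitarity phases enter without any suppression by $|\eta|$, is to our knowledge new.

In Section 2 we relate $\eta$ to the flavor basis at high temperature. In Section 3 we derive the baryon asymmetry and its connection to low energy observables. Section 4 gives limits on $M_1$ for both mechanisms, and Section 5 summarizes.

## 2 Non-Unitarity, the See-Saw Mechanism and the Flavor Basis

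We use three heavy neutrinos with real and diagonal $M_R$, and write

$$
m_\nu=-m_D^TM_R^{-1}m_D=U_0^*\,m\,U_0^\dagger ,\qquad m_D=i\sqrt{M_R}\,R\,\sqrt m\,U_0^\dagger . \tag{1}
$$

Here $m={\rm diag}(m_1,m_2,m_3)$ is positive and $U_0$ is unitary. As in Ref. [3], $R$ is real throughout. If $U_0$ is real too, the see-saw sector conserves CP.

To follow $\eta$ into the early Universe we need the particle that produces it. We take one vector-like charged singlet $E$, for which no Majorana mass is possible. Neutral singlets are discussed in Section 3. The four right-handed charged leptons $e_R$ have identical quantum numbers, so

$$
-\mathcal L=\overline\ell\,Y H\,e_R+\overline{E_L}\,\mu\,e_R+{\rm h.c.},\qquad \mathcal M=\begin{pmatrix}vY\\ \mu\end{pmatrix},
$$

where $Y$ is a $3\times4$ matrix, $\mu$ is a row vector and $v=174$ GeV.

Let $\mathcal M\mathcal M^\dagger=U_L\,{\rm diag}(m_\ell^2,M^2)\,U_L^\dagger$ with $m_\ell={\rm diag}(m_e,m_\mu,m_\tau)$. Write the first three rows of $U_L$ as $(X,\Theta)$. By a rotation of the doublets we make the $3\times3$ block $X$ hermitian and positive. The charged current then contains $N=XU_0$, so $X=1+\eta$. Unitarity of $U_L$ gives $\Theta\Theta^\dagger=-2\eta-\eta^2$. Thus $\eta$ is negative semi-definite and of rank one. Every small matrix of this kind can be realized, by completing $(X,\Theta)$ to a unitary matrix.

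The upper left block of $\mathcal M\mathcal M^\dagger$ yields the exact tree-level relation

$$
G\equiv v^2YY^\dagger=(1+\eta)\,m_\ell^2\,(1+\eta)-M^2(2\eta+\eta^2)\simeq m_\ell^2-2M^2\eta . \tag{2}
$$

At the temperatures of leptogenesis $\mu$ can be neglected. For $M$ in the TeV range it comes into equilibrium only below $10^8$ GeV or so, and it conserves $B-L$. We can therefore rotate all four $e_R$ so as to diagonalize $Y$. Three of them couple to the eigenvectors of $G$. The fourth, like $E_L$, has only gauge interactions.

Hence *leptogenesis proceeds as in the ordinary see-saw model, but with the eigenvectors of $G$ in place of $e,\mu,\tau$*. If $V$ diagonalizes $G$, the mixing matrix relevant for leptogenesis is $V^\dagger U_0$. We denote the eigenvalues of $G$ by $G_1\ge G_2\ge G_3$, the projectors on its eigenvectors by $Q_a$, and put $Q=Q_1$.

The first term in Eq. (2) has norm at most $m_\tau^2$, and the second has rank one. It follows that

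$$
Q=\frac{\eta}{{\rm Tr}\,\eta}+\mathcal O\!\left(\frac{m_\tau^2}{2M^2|{\rm Tr}\,\eta|}\right),\qquad \frac{m_\tau^2}{2M^2}=1.6\times10^{-6}\left(\frac{\rm TeV}{M}\right)^2 . \tag{3}
$$

Above this threshold the size of $\eta$ cancels, and $V$ generically differs from the unit matrix at order one. Below it the mixing is linear in $\eta$, for example $Q_{\mu\tau}\simeq-2M^2\eta_{\mu\tau}/m_\tau^2$. Even then the coefficient is $6\times10^5\,(M/{\rm TeV})^2$.

The Yukawa interactions destroy flavor coherence at rates of about $5\times10^{-3}(G_a/v^2)\,T$ [12]. With $z=M_1/T$, these rates in units of $Hz$ are constant:

$$
\gamma_a\simeq\frac{G_a}{v^2}\,\frac{3.5\times10^{15}\ {\rm GeV}}{M_1}. \tag{4}
$$

Since $|{\rm Tr}\,\eta|\ge2|\eta_{\mu\tau}|$, the values $|\eta_{\mu\tau}|\ge10^{-4}$ and $M_1=2.5\times10^{12}$ GeV of Ref. [3] give $\gamma_1\gtrsim20$ for $M\ge1$ TeV. With this origin of $\eta$, leptogenesis is not unflavored there.

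It remains to write down the CP asymmetry. Let $r$ be the first row of $R$, written as a column, and define

$$
\tilde m_1=r^Tm\,r,\qquad h=\frac{U_0\sqrt m\,r}{\sqrt{\tilde m_1}},\qquad g=m_\nu^*h^* .
$$

The unit vector $h$ is the flavor to which $N_1$ couples. For $M_1\ll M_{2,3}$ the matrix of $B-L$ asymmetries per decay [13] becomes, on inserting Eq. (1),

$$
\varepsilon=\frac{\bar\varepsilon}{2i}\left(g\,h^\dagger-h\,g^\dagger\right),\qquad \bar\varepsilon=\frac{3M_1}{16\pi v^2}. \tag{5}
$$

Because $h^\dagger g=r^Tm^2r/\tilde m_1$ is real, ${\rm Tr}\,\varepsilon=h^\dagger\varepsilon h=0$. The unflavored asymmetry therefore vanishes. For real $U_0$, $h$ can be any real unit vector, and $\tilde m_1=1/(h^Tm_\nu^{-1}h)$.

## 3 Leptogenesis from the Non-Standard Phases and Low Energy Phenomenology

We use the standard density matrix equations [13] for the $N_1$ abundance $\mathcal N$ and the $B-L$ matrix $\rho$:

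$$
\sigma\equiv-\mathcal N'=Kz\frac{\mathcal K_1}{\mathcal K_2}\,(\mathcal N-\mathcal N_{\rm eq}),\qquad
\rho'=\varepsilon\,\sigma-\frac W2\{P,\rho\}-\sum_a\gamma_a[Q_a,[Q_a,\rho]] . \tag{6}
$$

Here $P=hh^\dagger$, $\mathcal K_i(z)$ are modified Bessel functions, $\mathcal N_{\rm eq}=z^2\mathcal K_2/2$, $W=Kz^3\mathcal K_1/4$ and $K=\tilde m_1/(1.1\ {\rm meV})$.

We assume a thermal initial $N_1$ abundance, no initial asymmetry, and no population of $N_{2,3}$. Then $\sigma>0$ and $\int_0^\infty\sigma\,dz=1$. With $g_*=110.25$ the baryon asymmetry is

$$
Y_B=c_B\,{\rm Tr}\,\rho(\infty),\qquad c_B=\frac{28}{79}\,\frac{135\,\zeta(3)}{4\pi^4g_*}=1.34\times10^{-3},
$$

to be compared with the observed $8.7\times10^{-11}$. We also define

$$
w(z)=\int_z^\infty W\,dz',\qquad \kappa_x=\int_0^\infty\sigma\,e^{-xw}\,dz ,
$$

and note that $w(0)=3\pi K/8$ and $W\le0.3K$.

The problem is confined to a plane $\Pi$ in flavor space in two cases:

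- **(a)** $\eta$ lies in the $\mu$–$\tau$ block, as in Ref. [3], and $h_e=0$. Then $\Pi$ is the $\mu$–$\tau$ plane and $\gamma=\gamma_1+\gamma_2$. This reduction is exact for all $M_1$.
- **(b)** $\eta$ and $h$ are arbitrary, and $\gamma_{2,3}$ are negligible, as for $M_1\gg10^{12}$ GeV. Then $\Pi$ is spanned by $h$ and $Qh$, and $\gamma=\gamma_1$.

Put $p=h^\dagger Qh$, $q=1-p$ and $u=\sqrt{pq}$, with $0<p<1$. Our main result is that in both cases

$$
Y_B=c_B\,\varepsilon_Q\,F(p,K,\gamma),\qquad \varepsilon_Q=\bar\varepsilon\,{\rm Im}(h^\dagger Q\,g), \tag{7}
$$

where for all $K,\gamma>0$

$$
{\rm sgn}\,F={\rm sgn}(1-2p),\qquad \left|F-(\kappa_p-\kappa_q)\right|\le\frac{0.3K(1+0.3K)}{\gamma}. \tag{8}
$$

For a CP conserving see-saw sector, Eqs. (3) and (7) give

$$
\varepsilon_Q=\frac{\bar\varepsilon}{2}\,h^T[{\rm Im}\,Q,\,m_\nu]\,h\simeq\frac{\bar\varepsilon}{2}\,\frac{h^T[{\rm Im}\,\eta,\,m_\nu]\,h}{{\rm Tr}\,\eta}, \tag{9}
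$$

which is of zeroth order in $\eta$.

**Derivation of Eq. (7).** Fix a final time $z_f$, and let $\Lambda(z)$ solve

$$
\dot\Lambda=-\frac W2\{P,\Lambda\}-\sum_a\gamma_a[Q_a,[Q_a,\Lambda]],\qquad\Lambda(z_f)=1,
$$

where the dot means $-d/dz$. Then $({\rm Tr}\,\Lambda\rho)'=\sigma\,{\rm Tr}\,\Lambda\varepsilon$, so that

$$
{\rm Tr}\,\rho(z_f)=\int_0^{z_f}\sigma\,{\rm Tr}(\Lambda\varepsilon)\,dz . \tag{10}
$$

We have $[Q_a,[Q_a,\Lambda]]=(\Lambda-S_a\Lambda S_a)/2$ with the unitary reflection $S_a=2Q_a-1$. An infinitesimal step therefore multiplies $\Lambda$ from both sides by $e^{-WP\,dz/2}$, and then averages it with unitary conjugates of itself. This shows that

$$
e^{-w(z)}\le\Lambda(z)\le1 . \tag{11}
$$

In cases (a) and (b), $\Lambda$ is block diagonal with respect to $\Pi$ and its normal. The normal–normal element of $\varepsilon$ vanishes by Eq. (5), so only the restriction of $\varepsilon$ to $\Pi$ matters. On $\Pi$ choose a basis with

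$$
Q={\rm diag}(1,0),\qquad h=(\sqrt p,\sqrt q)^T,\qquad k=(\sqrt q,-\sqrt p)^T .
$$

In this basis $\Lambda$ is real, and the imaginary part of $\varepsilon$ drops out of Eq. (10). So would any additional source proportional to $i[Q,P]$.

Since $h^\dagger\varepsilon h=k^\dagger\varepsilon k=0$, the real part of $\varepsilon$ is $\varepsilon_0(hk^T+kh^T)$, with $\varepsilon_Q={\rm Tr}\,Q\varepsilon=2u\varepsilon_0$. Defining $Z=k^T\Lambda h$, we get ${\rm Tr}\,\Lambda\varepsilon=2\varepsilon_0Z$. For $z_f\to\infty$ this is Eq. (7), with

$$
F=\frac1u\int_0^\infty\sigma Z\,dz .
$$

Eq. (11) implies $|Z|\le1/2$, and hence $|{\rm Tr}\,\rho(z)|\le|\varepsilon_0|$ at all times.

**The sign of $F$.** With $D=(k^T\Lambda k-h^T\Lambda h)/2$, the equation for $\Lambda$ gives

$$
\begin{aligned}
\dot D&=\tfrac12W\,h^T\Lambda h-4\gamma u^2D+2\gamma u\,(q-p)Z,\\
\dot Z&=-\left[\tfrac12W+\gamma(q-p)^2\right]Z+2\gamma u\,(q-p)D ,
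\end{aligned}
$$

starting from $D=Z=0$. The source $Wh^T\Lambda h/2$ is positive by Eq. (11). For $p\ne q$ the variables $D$ and $(q-p)Z$ feed each other with positive coefficients, so both become and remain positive. For $p=q$ we have $Z=0$. This proves the first part of Eq. (8).

**The error bound.** In the same basis let $a=\rho_{11}$, $b=\rho_{22}$ and $x={\rm Re}\,\rho_{12}$. Eq. (6) reads

$$
\begin{aligned}
a'&=\varepsilon_Q\sigma-W(pa+ux),\qquad b'=-\varepsilon_Q\sigma-W(qb+ux),\\
x'&=(q-p)\,\varepsilon_0\sigma-\left(\tfrac12W+\gamma\right)x-\tfrac12uW(a+b).
\end{aligned}
$$

Integrating the first line gives

$$
{\rm Tr}\,\rho(\infty)=\varepsilon_Q(\kappa_p-\kappa_q)-u\int_0^\infty Wx\left(e^{-pw}+e^{-qw}\right)dz .
$$

The second line, together with $|a+b|\le|\varepsilon_0|$ and $u\le1/2$, gives

$$
\int_0^\infty|x|\,dz\le\frac{|\varepsilon_0|}{\gamma}\left(1+\frac{u\,w(0)}2\right)\le\frac{|\varepsilon_0|}{\gamma}\,(1+0.3K).
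$$

The remainder is thus at most $2u|\varepsilon_0|\,0.3K(1+0.3K)/\gamma$. This completes the proof of Eq. (8).

**Which phases contribute.** Consider case (b) with real $U_0$. A non-zero real antisymmetric matrix cannot commute with the real symmetric matrix $m_\nu$, whose eigenvalues are distinct. If ${\rm Im}\,Q\ne0$, then $\varepsilon_Q$ is a non-zero quadratic form in $h$. So is $1-2p=h^T(1-2\,{\rm Re}\,Q)h$, because ${\rm Tr}\,Q=1$. By Eqs. (7) and (8), any complex $Q$ produces a baryon asymmetry for almost every real $R$. A real $Q$ never does.

**Neutral singlets.** Case (b) also applies when $\eta$ comes from a neutral Dirac singlet. Its Yukawa vector obeys $v^2yy^\dagger\simeq-2M^2\eta$, which leads to the same $Q$ and $\gamma_1$. One must then assume that its Majorana mass is too small to wash out $B-L$ at late times. Such a mass is induced by the $N_i$ at two loops [14] and would have to be tuned away. The charged singlet needs no such assumption.

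**An explicit example.** Take case (a), with $N_1$ coupled only to the muon doublet, $h=(0,1,0)^T$. Write $\eta_{\mu\tau}=|\eta_{\mu\tau}|e^{i\phi_{\mu\tau}}$. Above the threshold in Eq. (3) we have $p=\eta_{\mu\mu}/{\rm Tr}\,\eta$ and $|\eta_{\mu\tau}|=u\,|{\rm Tr}\,\eta|$. Eqs. (7) and (9) become

$$
Y_B=-2.64\times10^{-11}\;\frac{M_1}{10^{10}\ {\rm GeV}}\;\frac{(m_\nu)_{\mu\tau}}{\rm meV}\;u\,F\,\sin\phi_{\mu\tau}. \tag{12}
$$

We choose the normal ordering with $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.5\times10^{-3}$ eV$^2$. For $U_0$ we take $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=\pi/4$, $\delta=\pi$ and no Majorana phases. Its $\mu$ and $\tau$ rows are $(-0.307,\,0.646,\,0.699)$ and $(0.481,\,-0.529,\,0.699)$. Finally we set

$$
M=2\ {\rm TeV},\qquad|\eta_{\mu\tau}|=10^{-4},\qquad\phi_{\mu\tau}=-\pi/2 .
$$

This is the only CP phase in the lepton sector. Table 1 lists two parameter points.

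| | $m_1$ [meV] | $p$ | $-{\rm Tr}\,\eta$ | $(m_\nu)_{\mu\tau}$ [meV] | $K$ | $F$ | $M_1$ [GeV] |
|---|---|---|---|---|---|---|---|
| A | 1 | 0.10 | $3.3\times10^{-4}$ | 21.3 | 6.0 | $0.44$–$0.68$ | $(0.75$–$1.2)\times10^{10}$ |
| B | 5 | 0.25 | $2.3\times10^{-4}$ | 20.4 | 12.9 | $\simeq0.09$ | $\simeq4\times10^{10}$ |

*Table 1: The mass $M_1$ that reproduces the observed $Y_B$. The range for A is proved from Eq. (6). The value for B uses a published fit for the efficiency.*

For point A we bound $\kappa_p-\kappa_q=\int\sigma f(w)\,dz$, where $f(w)=e^{-0.1w}-e^{-0.9w}$ is non-negative and has a single maximum, of height $0.675$. This gives the upper bound.

For the lower bound, $\int_z^\infty t^2\mathcal K_1\,dt=z^2\mathcal K_2$ implies $w(z)\ge Kz^3\mathcal K_2(z)/4$. With $\mathcal K_2(5)=5.309\times10^{-3}$ we find $0.995\le w\le7.07$ for $z\le5$. On this interval $f>0.49$. Therefore

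$$
\kappa_p-\kappa_q\ge0.49\,[1-\mathcal N(5)].
$$

To bound $\mathcal N(5)$, note that $d=\mathcal N/\mathcal N_{\rm eq}-1$ obeys

$$
d'=\frac{\mathcal K_1}{\mathcal K_2}\,\left[1-(Kz-1)\,d\right].
$$

From $\mathcal N\le1$ and $\mathcal K_2(1)=1.625$ we have $d(1)<0.24$. For $z\ge1$, $d$ decreases whenever it exceeds $1/(K-1)=0.2$. Hence $\mathcal N(5)\le1.24\,\mathcal N_{\rm eq}(5)<0.083$.

For $M_1\le1.2\times10^{10}$ GeV, Eq. (4) gives $\gamma>2\times10^4$, so the error in Eq. (8) is below $10^{-3}$. Altogether $0.44\le F\le0.68$. By Eq. (12) and continuity, the observed $Y_B$ is reached within the range of $M_1$ in Table 1.

At point B both flavors are in the strong wash-out regime, $pK=3.2$ and $qK=9.7$, where the initial $N_1$ abundance is unimportant. We used the fit $\kappa_x\simeq0.5/(xK)^{1.16}$, valid for $xK\gtrsim3$ (see [5]). The error in Eq. (8) is below $0.004$.

To leading order $G$ depends only on $M^2\eta$. The same $Y_B$ is therefore obtained for $M=20$ TeV and $|\eta_{\mu\tau}|=10^{-6}$, a hundred times below the minimal value found in Ref. [3].

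**Accuracy of the kinetic equations.** Eq. (6) omits scatterings, spectator processes and running, which change the normalization of $Y_B$ by factors of order one. Spectator effects can be checked directly. They replace the wash-out matrix ${\rm diag}(p,q)$ by ${\rm diag}(p,q)\,C$. When both Yukawa couplings are in equilibrium, $C_{11}=C_{22}=500/537$ and $C_{12}=C_{21}=142/537$ [15]. At point A this turns $f$ into $0.70\,(e^{-0.085w}-e^{-0.85w})$. The sign is unchanged and $M_1$ rises by about 40%. The flavor dependent running of $m_\nu$ has relative size $\frac32(G_1/v^2)\ln(M_1/M)/16\pi^2$, about 1%.

**Oscillations.** We use the short-baseline neutrino factory of Refs. [3, 16], with $L=130$ km and $E=35$ GeV, and neglect matter effects. For real $U_0$ the $\nu_\mu\to\nu_\tau$ amplitude is

$$
\left(Ne^{-im^2L/2E}N^\dagger\right)_{\tau\mu}\simeq2\eta_{\mu\tau}^*-i\zeta,\qquad\zeta=\frac{L}{2E}\,(m_\nu^2)_{\mu\tau}\simeq0.011 .
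$$

For antineutrinos $\eta$ is conjugated. The CP asymmetry of the probabilities is then

$$
A_{\mu\tau}=\frac{P-\bar P}{P+\bar P}\simeq\frac{4\,{\rm Im}\,\eta_{\mu\tau}}{\zeta}, \tag{13}
$$

which equals $-3.5\%$ at point A and about the same at B.

Suppose $N_1$ couples only to the muon or only to the tau. In the first case $\varepsilon_Q=\bar\varepsilon\,(m_\nu)_{\mu\tau}\,{\rm Im}\,Q_{\mu\tau}$, and $1-2p$ has the sign of $G_{\tau\tau}-G_{\mu\mu}$. In the second case both signs are reversed. By Eq. (2), ${\rm Im}\,Q_{\mu\tau}$ and ${\rm Im}\,\eta_{\mu\tau}$ have opposite signs. For the above $U_0$, $(m_\nu)_{\mu\tau}$ and $\zeta$ have the same sign. Eqs. (7), (8) and (13) then give, for every $M_1$,

$$
{\rm sgn}\,Y_B=-\,{\rm sgn}\left[A_{\mu\tau}\,(G_{\tau\tau}-G_{\mu\mu})\right]. \tag{14}
$$

If $|\eta_{\tau\tau}|\ge|\eta_{\mu\mu}|$, a Universe made of matter thus requires $A_{\mu\tau}<0$. For general $h$ the sign also depends on $R$.

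**Lepton flavor violation.** The left-handed charged leptons couple to the $Z$ through $-\frac12(1+\eta)^2+s_W^2$. Tree-level $Z$ exchange gives

$$
{\rm BR}(\tau\to3\mu)=4|\eta_{\mu\tau}|^2\left(\tfrac12-2s_W^2+3s_W^4\right){\rm BR}(\tau\to\mu\bar\nu\nu)\simeq1.4\times10^{-9}.
$$

This is below the limit of $1.9\times10^{-8}$ and above the expected Belle II sensitivity of a few times $10^{-10}$ [17]. The mixings satisfy $|\Theta_\mu|\le0.011$ and $|\Theta_\tau|\le0.025$, within the electroweak limits of about $0.03$ [18].

## 4 Mass Limits from Leptogenesis

We now compare the two mechanisms for all real $R$. Let $\Delta m\le0.05$ eV be the difference between the largest and the smallest light neutrino mass. The Davidson–Ibarra value [19] is $\varepsilon^{\rm DI}=\bar\varepsilon\,\Delta m$.

The first-order effect of Ref. [3] obeys

$$
|\varepsilon_1|\le\delta\eta\;\varepsilon^{\rm DI}+\mathcal O(\eta^2), \tag{15}
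$$

where $\delta\eta$ is the difference between the largest and the smallest eigenvalue of $\eta$.

To see this, replace $U_0$ by $N$ in Eq. (1), as is done there, and put $\xi=\sqrt m\,r$ and $B=N^\dagger N$. The trace of Eq. (5) becomes

$$
\varepsilon_1=\bar\varepsilon\,\frac{{\rm Im}(\xi^TB\,m\,B^T\xi)}{\xi^TB\,\xi}=\bar\varepsilon\,\frac{\xi^T[{\rm Im}\,B,\,m]\,\xi}{\xi^T\xi}+\mathcal O(\eta^2),
$$

with ${\rm Im}\,B\simeq2\,{\rm Im}(U_0^\dagger\eta\,U_0)$. Shifting $m$ or $\eta$ by a real multiple of the unit matrix does not change the commutator. After centering both spectra we have $\|{\rm Im}\,B\|\le\delta\eta$ and $\|m\|=\Delta m/2$ in the operator norm, which proves Eq. (15). Even with unit efficiency, that mechanism requires

$$
M_1\gtrsim\frac{6.6\times10^8\ {\rm GeV}}{\delta\eta}. \tag{16}
$$

At point A this is $2\times10^{12}$ GeV. At equal $M_1$ and $\eta$, Eq. (12) exceeds the largest possible first-order asymmetry by a factor of more than 150.

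The zeroth-order effect obeys a limit that does not involve $\eta$. It holds for all three flavors, any $U_0$ and arbitrary rates $\gamma_a$. Let $g_\perp$ be the part of $g$ orthogonal to $h$. The eigenvalues of $\varepsilon$ are $0$ and $\pm\bar\varepsilon|g_\perp|/2$. Moreover,

$$
|g_\perp|^2=\frac{r^Tm^3r}{\tilde m_1}-\left(\frac{r^Tm^2r}{\tilde m_1}\right)^2
$$

is the variance of the $m_i$ with weights $m_ir_i^2/\tilde m_1$. It is therefore at most $(\Delta m)^2/4$. Eqs. (10) and (11) now give

$$
|Y_B|\le\tfrac14\,c_B\,\varepsilon^{\rm DI},\qquad\text{that is}\qquad M_1\ge2.6\times10^9\ {\rm GeV}. \tag{17}
$$

Point A lies within a factor of five of this limit. Within Eq. (6) and for real $R$, no choice of $\eta$ or of the standard phases can lower $M_1$ by more than that factor.

## 5 Summary

A heavy lepton that makes the mixing matrix observably non-unitary is not decoupled from high-scale leptogenesis. For a vector-like charged singlet, the flavors of the early Universe are the eigenvectors of $m_\ell^2-2M^2\eta$. The phases of $\eta$ then enter the baryon asymmetry at zeroth order, even if the see-saw sector conserves CP.

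Within the standard density matrix equations we proved the sign of the two-flavor asymmetry for all decoherence rates and bounded its deviation from the fully flavored value. With $|\eta_{\mu\tau}|=10^{-4}$, leptogenesis succeeds at $M_1\simeq10^{10}$ GeV. This is two orders of magnitude below the limit we derived for the mechanism of Ref. [3], and the non-unitarity is twelve orders of magnitude larger than in the model of Ref. [5]. The example can be tested in $\tau\to3\mu$ and in $\nu_\mu\to\nu_\tau$ oscillations. Its prediction for the sign of the oscillation asymmetry relies on $N_1$ coupling to a single flavor.
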